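\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\lt}{L^2(\R)}

\begin{document}

\title[A short proof of the lattice barrier]{A short proof of the lattice
barrier in STFT phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grohs and Liehr proved that, whatever the window, the spectrogram on a shifted
lattice, or on a family of equidistant parallel lines, does not determine every
function in $\lt$ up to a global phase. We prove this with one change of
variables and the identity $|r+ir'|=|r-ir'|$ for real $r,r'$. No fractional
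Fourier transform, metaplectic operator or shift-invariant space is needed. A
single explicit pair of functions covers every direction and offset of the
lines, and it also gives the real-valued form of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

STFT phase retrieval asks whether a signal $f\in\lt$ can be identified from the
modulus of its short-time Fourier transform
\[
V_gf(x,\omega)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi i\omega t}\,dt,
\]
where $g\in\lt$ is a known window. This modulus, the spectrogram, does not
change when $f$ is multiplied by a unimodular constant, so the best one can hope
for is to find $f$ up to such a factor. In practice the spectrogram is sampled,
usually on a lattice. Alaifari and Wellershoff \cite{AW} showed that lattice
samples never suffice for the Gaussian window, and Grohs and Liehr \cite{GL22}
showed that they never suffice for any window. This note gives a short,
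self-contained proof of the latter theorem.

\subsection{Main results}

Write $f\sim h$ if $f=\nu h$ for some $\nu\in\C$ with $|\nu|=1$.

\begin{definition}
For $g\in\lt$ and $\mathcal S\subseteq\R^2$, the pair $(g,\mathcal S)$ is a
uniqueness pair if any $f,h\in\lt$ with $|V_gf|=|V_gh|$ on $\mathcal S$ satisfy
$f\sim h$.
\end{definition}

The following three statements are Theorems 1.2--1.4 of \cite{GL22}.

\begin{theorem}\label{thm:lattice}
If $g\in\lt$, $z\in\R^2$ and $L\in\mathrm{GL}_2(\R)$, then $(g,z+L\Z^2)$ is not
a uniqueness pair.
\end{theorem}

The obstruction persists when the spectrogram is known on whole lines. Let
$R_\theta$ be the rotation of $\R^2$ by the angle $\theta$.

\begin{theorem}\label{thm:lines}
If $g\in\lt$, $z\in\R^2$, $\theta\in\R$ and $h>0$, then
$(g,z+R_\theta(\R\times h\Z))$ is not a uniqueness pair.
\end{theorem}

For real windows and suitable lattices it also persists among real signals.

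\begin{theorem}\label{thm:real}
Let $g\in\lt$ be real-valued, and suppose that the two entries in the first row
of $L\in\mathrm{GL}_2(\R)$ are linearly dependent over $\Q$. Then there are
real-valued $f_1,f_2\in\lt$ with $f_1\nsim f_2$ and $|V_gf_1|=|V_gf_2|$ on
$L\Z^2$.
\end{theorem}

In \cite{GL22} the condition is imposed on both rows of $L$. That the first row
is enough also follows from the later paper \cite{GL23}.

The idea of building counterexamples from shifts of the reflected window
$g(-t)$ is due to Grohs and Liehr, and two-term counterexamples for the Gaussian
go back to Alaifari and Wellershoff. Our contribution is the verification. The
STFT of any time-frequency shift of $g(-t)$ is a real function times an explicit
phase that does not depend on $g$. This is the classical fact that the Wigner
distribution is real \cite[Section 4.3]{Gr}. For two such shifts $u$ and $v$,
the phases agree up to sign on a family of parallel lines, and there $u+iv$ and
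$u-iv$ have the same spectrogram. This last step is the familiar conjugation
ambiguity of real measurements; see, for example, \cite{EL}.

\subsection{Outline}

Section \ref{sec:prelim} contains the change of variables, and Section
\ref{sec:main} proves the three theorems. These two sections quote no outside
result. Section \ref{sec:conclusion} compares the proof with earlier ones and
records two extensions.

\section{Preliminaries on the reflected window}\label{sec:prelim}

For $g\in\lt$ and $p,q\in\R$ put
\[
g_{p,q}(t)=e^{2\pi iqt}g(p-t).
\]

\begin{lemma}\label{lem:real}
For all $x,\omega\in\R$, the number $V_gg_{p,q}(x,\omega)$ is a real multiple of
$e^{-\pi i(x+p)(\omega-q)}$.
\end{lemma}

\begin{proof}
Substituting $t=s+\frac{x+p}{2}$ in the definition of the STFT gives
\[
V_gg_{p,q}(x,\omega)=e^{-\pi i(x+p)(\omega-q)}
\int_\R g\big(\tfrac{p-x}{2}-s\big)\,
\overline{g\big(\tfrac{p-x}{2}+s\big)}\,e^{-2\pi i(\omega-q)s}\,ds.
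\]
The integrand is in $L^1(\R)$ by Cauchy--Schwarz, and replacing $s$ by $-s$
conjugates it. Hence the integral is real.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{A non-equivalent pair with identical spectrogram samples}

\begin{theorem}\label{thm:pair}
Let $0\neq g\in\lt$, $(a,b)\in\R^2\setminus\{0\}$ and $c\in\R$. Put
\[
u=e^{\pi ic}g_{a,b},\qquad v=g_{-a,-b},\qquad f_\pm=u\pm iv.
\]
Then $f_+\nsim f_-$, and $|V_gf_+|=|V_gf_-|$ on the set
\[
\mathcal P=\{(x,\omega)\in\R^2: 2(a\omega-bx)\in c+\Z\}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: equal spectrograms.} Let $(x,\omega)\in\mathcal P$. By Lemma
\ref{lem:real}, $V_gu(x,\omega)$ and $V_gv(x,\omega)$ are real multiples of
$e^{\pi i\alpha}$ and $e^{\pi i\beta}$ respectively, where
\[
\alpha=c-(x+a)(\omega-b),\qquad \beta=-(x-a)(\omega+b).
\]
Since $\alpha-\beta=c-2(a\omega-bx)$ is an integer, both are real multiples of
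$e^{\pi i\beta}$. Thus $V_gf_\pm(x,\omega)=e^{\pi i\beta}(r\pm ir')$ with
$r,r'\in\R$, and these two numbers have the same modulus.

\textbf{Step 2: non-equivalence.} If $f_+\sim f_-$, then $u$ and $v$ are
linearly dependent. As $\|u\|_2=\|v\|_2>0$, this means that $u=\lambda v$ with
$|\lambda|=1$. If $a\neq0$, taking moduli shows that $|g|$ has period $2a$. If
$a=0$, then $b\neq0$ and $(e^{\pi ic}e^{4\pi ibt}-\lambda)g(-t)=0$ almost
everywhere, where the first factor has only countably many zeros. Either
conclusion is impossible for a nonzero $g\in\lt$.
\end{proof}

\subsection{Consequences for lattices and parallel lines}

\begin{proof}[Proof of Theorems \ref{thm:lattice} and \ref{thm:lines}]
If $g=0$, all spectrograms vanish, so let $g\ne0$. Both sampling sets lie in
$z+A(\R\times\Z)$ for an invertible matrix $A$, namely $A=L$ or
$A=R_\theta\operatorname{diag}(1,h)$. Let $\ell(y)$ be the second coordinate of
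$A^{-1}y$. This is a nonzero linear form, so $\ell(x,\omega)=2(a\omega-bx)$ for
some $(a,b)\neq0$. With $c=\ell(z)$ we have $z+A(\R\times\Z)=\mathcal P$, and
Theorem \ref{thm:pair} applies.
\end{proof}

\subsection{Real-valued signals}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Again let $g\neq0$. The entries in the first row of $L$ are integer multiples of
some $\delta>0$, so $L\Z^2\subset\delta\Z\times\R$. Take $a=c=0$ and
$b=1/(2\delta)$ in Theorem \ref{thm:pair}. Then $\mathcal P=\delta\Z\times\R$
and
\[
f_\pm(t)=(1\pm i)\big(\cos(2\pi bt)\pm\sin(2\pi bt)\big)g(-t).
\]
The functions $f_1=f_+/(1+i)$ and $f_2=f_-/(1-i)$ are real-valued. Since
$|1+i|=|1-i|$, they inherit both properties of $f_+$ and $f_-$.
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}

Nothing in this section is needed for the proofs above.

\subsection{Comparison with previous work}

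For $g(t)=e^{-\pi t^2}$ and $b=c=0$, our pair is $g(t-a)\pm ig(t+a)$. Up to
constant factors this is the pair of \cite{AW}, which is checked there by
computing with Gaussians.

The proofs for general windows that we know of are those of \cite{GL22} and
\cite{GL23}. In \cite{GL22} the lines are made horizontal by the fractional
Fourier transform and its rotation formula for the STFT. The counterexamples are
taken from a shift-invariant space adapted to that transform, and their
spectrograms are compared through a chain of conjugation and reflection
identities. Non-equivalence is deduced from the linear independence of
translates and a lemma on coefficient sequences. Shifted sets and real signals
are then treated by further arguments. In \cite{GL23} metaplectic operators take
the place of the fractional Fourier transform.

Our $f_\pm$ are essentially two-term instances of those counterexamples, and the
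symmetry behind Lemma \ref{lem:real} is implicit in the computation proving
\cite[Theorem 3.1]{GL22}. Once the symmetry is stated for an arbitrary shift
$(p,q)$, with its phase, there is no need to rotate or translate the sampling
set. The direction and spacing of the lines enter only through $(a,b)$, and the
offset only through $c$. Using just two terms reduces non-equivalence to the
fact that $u$ is not a multiple of $v$.

\subsection{Higher dimensions}

For signals on $\R^d$, \cite[Theorem 1.1]{GL23} covers lattices $ST\Z^{2d}$ with
$S$ symplectic and $T$ block-diagonal. The present proof needs no such
factorization.

\begin{remark}
Theorem \ref{thm:lattice} holds for every $g\in L^2(\R^d)$ and every shifted
lattice $z+L\Z^{2d}$. Indeed, take $a,b,p,q,x,\omega\in\R^d$ and read their
products as inner products. Lemma \ref{lem:real} and Step 1 are unchanged. In
Step 2, if $a\ne0$, then $|g|^2$ has the same integral over each of the slabs
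$\{t:k\le a\cdot t/(2|a|^2)<k+1\}$, $k\in\Z$, so $g=0$. If $a=0$, the zeros of
the first factor lie in countably many hyperplanes, so again $g=0$. Finally,
take $\ell(y)$ to be the last coordinate of $L^{-1}y$.
\end{remark}

\subsection{The open problems of Grohs and Liehr}

Three problems are posed in \cite[Section 4.3]{GL22}. The first concerns real
signals on arbitrary lattices, and we do not address it. The second asks for a
uniqueness pair whose sampling set is separated. Such pairs were recently
constructed by de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}. The third
asks whether finitely many extra points can turn a lattice into a uniqueness
set for some window. Lemma \ref{lem:real} shows that they cannot.

\begin{proposition}
Let $g\in\lt$, let $\mathcal P$ be as in Theorem \ref{thm:pair}, and let
$F\subset\R^2$ be finite. Then $(g,\mathcal P\cup F)$ is not a uniqueness pair.
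\end{proposition}

\begin{proof}
Let $g\ne0$, and let $E$ be the real span of the functions
\[
u_k=e^{\pi i(kc-4k^2ab)}g_{2ka,2kb},\qquad k\ge1.
\]
By Lemma \ref{lem:real}, $e^{\pi ix\omega}V_gu_k(x,\omega)$ is a real multiple
of $e^{\pi ik(c-2(a\omega-bx))}$. Hence $e^{\pi ix\omega}V_gf(x,\omega)$ is real
on $\mathcal P$ for every $f\in E$.

All $u_k$ have norm $\|g\|_2$, and $u_k\to0$ weakly. For $a\neq0$ this is
because their mass leaves every compact set, and for $a=0$ it is the
Riemann--Lebesgue lemma. So $E$ is infinite-dimensional. Vanishing of $V_gf$ on
$F$ amounts to finitely many real-linear conditions. We can therefore choose
$u,v\in E$, linearly independent over $\R$, with $V_gu=V_gv=0$ on $F$. The
spectrograms of $u\pm iv$ then agree on $\mathcal P\cup F$. An identity
$u+iv=e^{2i\varphi}(u-iv)$ with $\varphi\in\R$ would give
$v\cos\varphi=u\sin\varphi$, contrary to the choice of $u$ and $v$.
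\end{proof}

A related enlargement is considered by Chen, Lu, Sun and Zhao \cite{CLSZ}, who
show that uniqueness fails for the rectangular window on any finite union of
translates of $\delta\Z\times\R$. Our pair handles one offset $c$ at a time, so
the argument does not cover such unions.

\end{document}
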